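# Return Graphs: A Short Proof that EUFⁿ Is Decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logic EUFⁿ extends the theory of Equality with Uninterpreted Functions by terms such as $f^n(x)$ and $(f\circ g)^n(x)$, in which the number of iterations is a variable. Du, Chen, Hong and Dong showed that its quantifier-free satisfiability problem is decidable in 2NEXPTIME. Their proof reduces the problem to existential Presburger arithmetic with divisibility by a conditional form of congruence closure.

We give a short reduction to the same arithmetic. It describes a model by a *return graph*, which records when a periodic sequence of function applications first returns to an element named in the formula. One local condition characterizes these graphs, and each iterated term costs at most one divisibility by a variable modulus. The reduction has polynomial size, so the bound improves to NEXPTIME. A separate argument, not needed for this result, removes the appeal to divisibility arithmetic and shows that the problem is NP-complete.

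## 1 Introduction

The theory of Equality with Uninterpreted Functions (EUF) assumes nothing about a function except that it respects equality. This is enough to refute $x=y\wedge f(x)\neq f(y)$, and it lets a verifier reason about a circuit or a program without looking inside its operations. Quantifier-free EUF is decided by congruence closure [11], which merges classes of terms until no further equality is forced.

An EUF term applies each function a fixed number of times, so it cannot name the result of $n$ passes through a loop. Du, Chen, Hong and Dong [10] introduced EUFⁿ to provide such terms. Their main theorem is that quantifier-free EUFⁿ is decidable in 2NEXPTIME. The proof runs congruence closure for all values of the exponents at once, attaching an arithmetic condition to each derived equality. It must propagate these conditions, update the relations between terms and their superterms, treat periodic equalities separately, and combine periods by greatest common divisors. It must then show that this process terminates and misses no equality.

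We avoid that process by guessing a model. Call an element *named* if it is the value of a subterm of the formula. The formula constrains only walks that start and end at named elements and follow a periodic sequence of functions. Cut each walk at every named element it visits. A piece is determined by its starting element and its phase in the sequence, so there are only polynomially many different pieces. We guess where each piece ends and leave its length as an unknown. The only interaction between pieces is that two of them must agree when they start at the same element and one reads the same letters as the other up to its end.

This paper makes the following contributions:

1. We characterize the graphs of pieces that arise from models (Lemma 1).
2. We deduce the main theorem of [10], with NEXPTIME in place of 2NEXPTIME (Theorem 2). The proof covers composite unary functions, functions of any arity, arbitrary Boolean structure and binary coefficients. Its only external ingredient is the arithmetic theorem that [10] also uses.
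3. As a supplement, we show that the problem is NP-complete, without using that theorem (Theorem 3).

Section 2 defines the logic and gives an example. Section 3 contains the entire proof of the main theorem. Section 4 states the supplement, which is proved in the appendix. Section 5 discusses earlier work, and Section 6 concludes.

## 2 Logic of EUFⁿ

### 2.1 Syntax of EUFⁿ

We use the language of [10]:

$$
\begin{aligned}
\mathit{formula}&::=\mathbf{true}\mid\mathbf{false}\mid \mathit{term}=\mathit{term}\mid\neg\mathit{formula}\mid \mathit{formula}\wedge\mathit{formula}\mid \mathit{formula}\vee\mathit{formula},\\
\mathit{term}&::=\mathit{var}\mid (f_k\circ\cdots\circ f_1)^{e}(\mathit{term})\mid g(\mathit{term},\dots,\mathit{term}).
\end{aligned}
$$

Here the $f_i$ are unary symbols and $g$ has arity at least two. The exponent $e$ is an affine form in natural-number variables $\vec n$, with integer coefficients written in binary.

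We write a composition as the nonempty word $w=f_1\cdots f_k$, in order of application, and the iterated term as $t\cdot w^e$. An ordinary application $f(t)$ is $t\cdot f^1$. Subterms are counted as written: the only immediate subterm of $t\cdot w^e$ is $t$.

Throughout, $\Psi$ is the input formula, $N$ is its length, and $F$ is the set of its unary symbols.

### 2.2 Semantics of EUFⁿ

An assignment $\sigma$ of natural numbers to $\vec n$ *solves* $\Psi$ if every exponent is nonnegative under $\sigma$, and the EUF formula obtained by writing out the iterations has a model. The formula is *satisfiable* if some assignment solves it.

An *$F$-structure* is a set $M$ with one map $M\to M$ for each symbol of $F$. For $x\in M$ and $u\in F^*$, we write $x\cdot u$ for the result of applying the letters of $u$ from left to right.

### 2.3 An Example of the Decision Procedure

Consider

$$y=x\cdot a\ \wedge\ x\cdot(ab)^m=x\ \wedge\ y\cdot(ba)^n\neq y .$$

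Guess that there are three named elements: $x$, $y$ and $z=y\cdot(ba)^n$. Put $\alpha=abab\cdots$ and $\beta=baba\cdots$. Describe a walk by its current element and the infinite word it has yet to read, and guess the pieces

$$(x,a^\omega)\xrightarrow{d_0}(y,a^\omega),\qquad (x,\alpha)\xrightarrow{d_1}(y,\beta)\xrightarrow{d_2}(z,\beta)\xrightarrow{d_3}(x,\alpha).$$

The phases require $d_1,d_3$ to be odd and $d_2$ to be even. The equation $y=x\cdot a$ gives $d_0=1$. Since $a^\omega$ and $\alpha$ begin with the same letter, $d_1=1$ too. With $B=d_1+d_2+d_3$, the other two iterated terms require

$$B\mid 2m,\qquad 2n\ge d_2,\qquad B\mid 2n-d_2 .$$

One solution is $m=2$, $n=1$, $d_2=2$, $d_3=1$. It describes a cycle of four elements labelled $abab$.

## 3 The EUFⁿ Decision Algorithm

We reduce satisfiability to existential Presburger arithmetic with divisibility (EPAD). An EPAD formula is an existentially quantified Boolean combination of atoms $\ell\le\ell'$ and $\ell\mid\ell'$, where $\ell,\ell'$ are affine forms over the integers. We use the following result of Lechner, Ouaknine and Worrell [13]. Decidability is due to Bel'tyukov [3] and Lipshitz [14].

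**Fact.** *Satisfiability of EPAD formulas, with coefficients in binary, is in NEXPTIME.*

### 3.1 Return Graphs

For an infinite word $\alpha$, let $\alpha_{\le d}$ be its prefix of length $d$, and let $\alpha_{>d}$ be the rest. Let $\Omega$ be the set of all suffixes of the words $w^\omega=www\cdots$, where $t\cdot w^e$ ranges over the iterated subterms of $\Psi$. Then $\Omega$ has at most $N$ members, each purely periodic with period at most $N$.

**Definition 1 (Return Graph).** Let $X$ be a finite set. A *return graph on $X$* is a directed graph with node set $X\times\Omega$ and at most one edge leaving each node. Each edge has an integer length $d\ge1$ and has the form

$$(x,\alpha)\xrightarrow{d}(y,\alpha_{>d}).$$

The graph must be *consistent*: for each such edge, and each $\beta\in\Omega$ with $\beta_{\le d}=\alpha_{\le d}$, the edge $(x,\beta)\xrightarrow{d}(y,\beta_{>d})$ is also present.

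An $F$-structure $M\supseteq X$ defines a graph $G(M)$ on $X\times\Omega$ as follows. Given $(x,\alpha)$, take the least $d\ge1$ for which $y=x\cdot\alpha_{\le d}$ lies in $X$, and draw the edge $(x,\alpha)\xrightarrow{d}(y,\alpha_{>d})$. If there is no such $d$, draw no edge.

**Lemma 1 (Realization).** *The return graphs on $X$ are exactly the graphs $G(M)$.*

*Proof.* The graph $G(M)$ is consistent, because a first return after $d$ steps depends only on the first $d$ letters read.

Conversely, let $G$ be a return graph. Take $M=X\times F^*$, and identify $x\in X$ with $(x,\varepsilon)$. For $a\in F$ define

$$
(x,u)\cdot a=\begin{cases}
y&\text{if some edge }(x,\beta)\xrightarrow{d}(y,\beta_{>d})\text{ of }G\text{ has }\beta_{\le d}=ua,\\
(x,ua)&\text{otherwise.}
\end{cases}
$$

By consistency, any two edges that qualify in the first clause give the same $y$.

Now read $\alpha\in\Omega$ from $x$. Until the first clause is used, the position after $i\ge1$ letters is $(x,\alpha_{\le i})$, which is outside $X$. The first clause applies at step $d$, with result $y$, exactly when some edge $(x,\beta)\xrightarrow{d}(y,\beta_{>d})$ has $\beta_{\le d}=\alpha_{\le d}$. By consistency, this holds exactly when $(x,\alpha)\xrightarrow{d}(y,\alpha_{>d})$ is an edge of $G$. Hence $G(M)=G$. ∎

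The *length* of a path is the sum of its edge lengths. Paths may be empty and may repeat nodes.

**Lemma 2 (Iteration).** *Let $x,y\in X$ and $k\in\mathbb N$, and let $w$ be a word iterated in $\Psi$. Then $x\cdot w^k=y$ in $M$ if and only if $G(M)$ has a path of length $|w|k$ from $(x,w^\omega)$ to $(y,w^\omega)$.*

*Proof.* Read $w^\omega$ from $x$. By induction on the number of edges, the path that starts at $(x,w^\omega)$ lists the successive visits of this walk to $X$. Each node gives the element visited and the unread suffix, and the length so far gives the time of the visit. At time $|w|k$ the unread suffix is $w^\omega$. ∎

### 3.2 Overview of the Algorithm

The algorithm is nondeterministic and has three steps.

**Step 1: guess the named elements.** Guess a partition $X$ of the subterms of $\Psi$, and write $[t]$ for the class of $t$. Reject unless both of the following hold:

- (a) $\Psi$ is true when each atom $s=t$ is read as $[s]=[t]$.
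- (b) Two subterms $g(s_1,\dots,s_r)$ and $g(t_1,\dots,t_r)$ are in the same class whenever $[s_i]=[t_i]$ for all $i$.

Each iterated subterm $t\cdot w^e$ leaves an *obligation* $x\cdot w^e=y$, where $x=[t]$ and $y=[t\cdot w^e]$.

**Step 2: guess the edges.** Guess a directed graph on $X\times\Omega$ with at most one edge leaving each node. For the edge leaving a node $q$, introduce an unknown length $d_q$.

**Step 3: solve for the numbers.** Build the formula $\Phi(\vec n,\vec d)$ below, and accept if it is satisfiable.

### 3.3 Arithmetic Constraints

For distinct $\alpha,\beta\in\Omega$, let $\lambda(\alpha,\beta)$ be the length of their longest common prefix. The two words have a common period of at most $N^2$, so $\lambda(\alpha,\beta)<N^2$. In particular, words of $\Omega$ can be compared in polynomial time.

The formula $\Phi$ is the conjunction of four groups of constraints.

**(C1) Signs.** All variables $\vec n$ and all exponents are nonnegative, and every $d_q\ge1$.

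**(C2) Phases.** For each edge from $q=(x,\alpha)$ to $(y,\beta)$, require $\alpha_{>d_q}=\beta$. If $\pi$ is the least period of $\alpha$, this is the disjunction of the atoms $\pi\mid d_q-r$ over those $0\le r<\pi$ with $\alpha_{>r}=\beta$.

**(C3) Consistency.** For each edge from $q=(x,\alpha)$ to a node with first component $y$, and each $\beta\in\Omega\setminus\{\alpha\}$, require

$$d_q>\lambda(\alpha,\beta)\ \vee\ d_{(x,\beta)}=d_q .$$

Omit the second disjunct unless $(x,\beta)$ has an edge to a node with first component $y$.

**(C4) Obligations.** For each obligation $x\cdot w^e=y$, follow the edges from $q_x=(x,w^\omega)$. If $q_y=(y,w^\omega)$ is never reached, add the constraint **false**. Otherwise let $A$ be the sum of the unknown lengths up to the first arrival, with $A=0$ if $q_x=q_y$.

- If $q_y$ is not on a cycle, require $|w|e=A$.
- If $q_y$ is on a cycle, let $B$ be the sum of the unknown lengths around it, and require $|w|e\ge A$ and $B\mid |w|e-A$.

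Constraints (C1)–(C3) say that the exponents are nonnegative and that the lengths make the guessed graph a return graph. Since at most one edge leaves each node, the paths from $q_x$ to $q_y$ have length $A$ in the first case of (C4), and lengths $A,A+B,A+2B,\dots$ in the second. Thus (C4) says exactly that the paths in Lemma 2 exist.

### 3.4 Correctness and Complexity

**Theorem 1 (Soundness and Completeness).** *An assignment $\sigma$ solves $\Psi$ if and only if, for some guess that passes Step 1, it extends to a solution of $\Phi$.*

*Proof.* Suppose that $\sigma$ solves $\Psi$, with model $M$. Partition the subterms by their values in $M$, and identify each class with its value. Then (a) and (b) hold, and every obligation is true in $M$. Take the edges and lengths of $G(M)$. They satisfy (C1)–(C3) by Lemma 1 and (C4) by Lemma 2.

Conversely, suppose that $\sigma$ extends to a solution of $\Phi$. The guessed edges with these lengths form a return graph. By Lemma 1 it is $G(M)$ for some $F$-structure $M\supseteq X$. By (C4) and Lemma 2, every obligation is true in $M$.

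Interpret each variable of uninterpreted sort by its class. For each subterm $g(t_1,\dots,t_r)$, set

$$g([t_1],\dots,[t_r])=[g(t_1,\dots,t_r)].$$

This is well defined by (b). Define $g$ arbitrarily on all other tuples. By induction, every subterm $t$ evaluates to $[t]$, so $\Psi$ is true by (a). ∎

**Theorem 2 (Decidability and Complexity).** *Satisfiability of quantifier-free EUFⁿ formulas is decidable in NEXPTIME, and hence in 2NEXPTIME.*

*Proof.* We have $|X|\le N$ and $|X\times\Omega|\le N^2$. Both guesses, the checks in Step 1 and the construction of $\Phi$ therefore take polynomial time. The formula $\Phi$ belongs to EPAD. Apply the Fact and Theorem 1. ∎

The disjunction of $\exists\vec d\,\Phi$ over the finitely many guesses that pass Step 1 is a single EPAD formula. By Theorem 1, it defines exactly the assignments that solve $\Psi$.

## 4 An Application of Return Graphs

The proof of the main theorem is complete. Return graphs also show that the full power of EPAD, which is NEXPTIME-complete [2], is unnecessary here. The only variable divisors in $\Phi$ are lengths of cycles, and these can be chosen small.

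**Theorem 3 (Small Solutions).** *If $\Psi$ is satisfiable, then for some guess that passes Step 1, the formula $\Phi$ has a solution of polynomial bit length. Consequently, satisfiability of quantifier-free EUFⁿ formulas is NP-complete.*

The proof is in Appendix A. It does not use the Fact.

## 5 Related Work

The logic, its decidability, and the choice of EPAD as the target of a reduction are due to Du et al. [10]. They also give applications to interleaved Dyck reachability and to uninterpreted programs, which we do not revisit. Their algorithm computes the conditions under which equalities are forced. Ours needs only one model, and in Step 1 it may identify more terms than necessary. For this reason it needs no propagation rules, greatest common divisors or termination argument.

Step 1 is standard. It combines Ackermann's treatment of function symbols [1] with the guessing of an arrangement, as in the Nelson–Oppen method [15].

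For a single unary function, the closest ideas come from the analysis of linked lists. Bouajjani et al. [4] collapse list segments into edges carrying counters. Bozga and Iosif [5] and Bozga, Iosif and Perarnau [6] use such descriptions to reduce questions about lists to arithmetic, and in [5] traversals of cycles lead to divisibility. Degtyarev, Matiyasevich and Voronkov [9] relate simultaneous rigid E-unification with one unary symbol to addition and divisibility. Return graphs adapt the compression of segments to several functions and to iterated words that may overlap. The additional ingredients are the unread word in each node and the consistency condition of Lemma 1.

The strategy of Appendix A, which works prime by prime and then applies the Chinese remainder theorem, goes back to Lipshitz [14]. Guépin, Haase and Worrell [12] proved an NP bound for linear $p$-adic constraints. Défossez et al. [8] and Carroll and Elder [7] obtained small solutions for integer programs that compare greatest common divisors with constants. Lemma 3 is in the same spirit, and we prove it directly.

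## 6 Conclusion

An EUFⁿ formula sees a model only through the first returns of periodic walks to named elements. Every consistent system of first returns is realized by a model, and iteration becomes a question about path lengths in a graph of out-degree at most one. These two observations give the decidability theorem with a better complexity bound.

## Appendix A. Proof of Theorem 3

Call a number or vector *small* if its bit length is polynomial in the size of the data. Write $v_p$ for the $p$-adic valuation, with $v_p(0)=\infty$. We use the standard fact that the solution set of a system of rational linear inequalities is $\operatorname{conv}V+\operatorname{cone}W$, for finite sets $V,W$ of small rational vectors [16, Theorem 10.2].

**Lemma 3 (Small Moduli).** *Let $R$ be a finite system of linear inequalities and $L$ a finite set of affine forms, all with integer coefficients. Let $u$ be an integer solution of $R$, and let $m_1,\dots,m_r$ be positive integers. There are an integer solution $u'$ and positive integers $m'_1,\dots,m'_r$, of bit length polynomial in $r$ and the sizes of $R$ and $L$, such that*

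$$m_j\mid h(u)\iff m'_j\mid h(u')\qquad\text{for all }j\text{ and all }h\in L .$$

*Proof.* Scale the vectors of $W$ to be integral. By Carathéodory's theorem, $u=u_0+\sum_{i=1}^k\mu_i\rho_i$, where $u_0\in\operatorname{conv}V$, $\rho_i\in W$, $\mu_i\ge0$, and $k$ is at most the dimension. Put $t_i=\lfloor\mu_i\rfloor$. Then $b=u-\sum t_i\rho_i$ is a small integer solution, and $b+\sum t'_i\rho_i$ is a solution for every $t'\in\mathbb N^k$. After this substitution, we may regard $L$ as a set of forms on $\mathbb N^k$, with given point $t$ and no further inequalities.

Let $D$ be a small integer bounding the absolute values of all minors of the coefficient matrix of $L\cup\{1\}$, constant terms included. Cramer's rule gives:

> (†) If $\ell\in L\cup\{1\}$ is in the rational span of $H\subseteq L$, then $\Delta\ell$ is in the integer span of $H$ for some integer $1\le\Delta\le D$.

Let $H_j=\{h\in L: m_j\mid h(t)\}$. For each pair $(j,\ell)$ with $\ell\in L\setminus H_j$, choose a prime $p$ with $v_p(\ell(t))<v_p(m_j)$. We will find small prime powers $P_{j,\ell}$ and a small point $t'\in\mathbb N^k$ such that, for all these pairs,

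$$P_{j,\ell}\mid h(t')\ \text{ for all }h\in H_j,\qquad P_{j,\ell}\nmid\ell(t').\tag{1}$$

Then $m'_j=\operatorname{lcm}_\ell P_{j,\ell}$ works, where an empty lcm is $1$. By the Chinese remainder theorem, it suffices to satisfy (1) separately for the powers of each prime.

*Pairs with $p>D$.* Neither $\ell$ nor $1$ is in the rational span of $H_j$. Otherwise (†) would give $m_j\mid\Delta\ell(t)$ or $m_j\mid\Delta$, contrary to the choice of $p$. Neither is in the span modulo any prime $P>D$, since nonzero minors stay nonzero. Hence the forms of $H_j$ have a common zero modulo $P$ at which $\ell$ is nonzero. Give each such pair its own prime $P_{j,\ell}>D$. By Bertrand's postulate these primes can be small.

*Pairs with a fixed $p\le D$.* Consider rational points $s$ whose denominators are prime to $p$, and which satisfy the following for each of these pairs:

$$v_p(\ell(s))<\infty,\qquad v_p(\ell(s))<v_p(h(s))\ \text{ for all }h\in H_j .\tag{2}$$

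The point $t$ qualifies. Choose $s$ to minimize the sum of the finite valuations $v_p(h(s))$, $h\in L$. Put $c=\lfloor\log_2D\rfloor$.

Suppose that $\nu\ge c+2$ is one of these finite valuations and that none lies in $[\nu-c-1,\nu-1]$. Let $H$ consist of the forms with valuation at least $\nu$. By (†), $1$ is not in the rational span of $H$, so the system $h(s-\xi)=0$, $h\in H$, has a rational solution $\xi$. As a linear system in $\xi$, it has right-hand sides $h(s)$. Cramer's rule therefore gives a solution whose coordinates have valuation at least $\nu-c$.

Put $s'=s-\xi+\xi/p$. For $h\in H$ we have $h(s')=h(s)/p$. Every other form has valuation at most $\nu-c-2$, and keeps it because $s'\equiv s\pmod{p^{\nu-c-1}}$. Thus $s'$ satisfies (2) with a smaller sum, a contradiction.

It follows that every finite valuation is at most $(c+1)|L|$. The numbers $P_{j,\ell}=p^{\,v_p(\ell(s))+1}$ are small, and reducing $s$ modulo the largest of them gives (1). ∎

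*Proof of Theorem 3.* By Theorem 1, there are a partition $X$, values of $\vec n$, and a return graph containing the paths required by the obligations. Call an edge *short* if its length is at most $N^2$. Since $\lambda<N^2$, consistency depends only on the short edges.

The cycles of the graph are disjoint. For each cycle $C$, let $m_C$ be its length, fix a node $(x_C,\alpha_C)$ on it, and let $z_q$ be the distance from that node to $q\in C$. The word at $q$ is $(\alpha_C)_{>z_q}$. The least period $\pi_C$ of $\alpha_C$ divides both $m_C$ and $N!$.

Let $u$ list the values of $\vec n$, the lengths of the edges outside cycles, and the positions $z_q$. We build $R$ and $L$ as follows.

- The system $R$ keeps $\vec n$ and the exponents nonnegative. It fixes the residue of each listed number modulo $N!$, using auxiliary coordinates for the quotients. Outside cycles, it fixes the lengths of short edges and keeps the other lengths above $N^2$.
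- For an obligation whose target $q_y$ is not on a cycle, $R$ contains the equation $|w|e=A$ from (C4).
- For an obligation whose target is on a cycle $C$, let $q$ be the node at which its path enters $C$, and let $A_0$ be the sum of the lengths up to $q$. Put $|w|e\ge A_0$ in $R$, and put the form $|w|e-A_0+z_q-z_{q_y}$ in $L$. Its value at $u$ is divisible by $m_C$.
- For all $q,q'$ on a common cycle and all $0\le i\le N^2$, put $z_{q'}-z_q-i$ in $L$.

Both $R$ and $L$ have polynomial size. Apply Lemma 3 with the moduli $m_C$. Then replace each $m'_C$ by $\operatorname{lcm}(m'_C,\pi_C)$. This preserves the conclusion of the lemma, because $\pi_C\mid m_C$ and every form keeps its residue modulo $\pi_C$.

Give the edges outside cycles their new lengths. Place the nodes of each cycle $C$ at positions $z'_q\bmod m'_C$ on a circle of circumference $m'_C$. The forms with $i=0$ show that these positions are distinct. Join each node to the next one around the circle, with the distance travelled as the length.

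Every edge has the correct phase, by the preserved residues and because $\pi_C\mid m'_C$. The edge leaving $q\in C$ has as its length the least $i\ge1$ for which the circumference divides some $z_{q'}-z_q-i$ with $q'\in C$. This description applies to both the old and the new graph, so they have the same short edges. The new graph is therefore a return graph. The constraints and forms added for the obligations ensure that it has the required paths, and all its lengths are small. This gives a small solution of the corresponding formula $\Phi$.

For membership in NP, guess this solution along with the choices in Steps 1 and 2, and evaluate $\Phi$. For hardness, replace each variable of a propositional formula by an equation between two fresh variables. ∎
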